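# Transference in quantum probability without identical distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junge and Parcet compared sums and mixed norms of independent top-subsymmetric copies of one variable with those of free copies. They asked whether this remains true for variables that are not identically distributed. We prove that it does, with absolute constants, over any amalgam and including type III algebras. For mixed norms, pairwise independence suffices. For sums, 4-wise independence suffices, with neither random signs nor symmetry, and 3-wise independence does not. In the tracial case we also show that the free sum is submajorized by an absolute multiple of any increasingly independent sum.

## 1. Introduction

### Setting

Let $A$ be a von Neumann algebra with a faithful normal state $\varphi$. Let $N\subset M_k\subset A$, $1\le k\le n$, be von Neumann subalgebras invariant under the modular group. Write $E_B$ for the $\varphi$-preserving expectation onto an invariant subalgebra $B$, and put $E=E_N$ and $E_k=E_{M_k}$.

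Invariant subalgebras $B,C\supset N$ are *independent* if $E(bc)=E(b)E(c)$ for $b\in B$, $c\in C$. Equivalently, $E_BE_C=E_CE_B=E$.

Call $(M_k)$ **$m$-independent** if each $M_k$ is independent of the algebra generated by any $m-1$ or fewer of $M_1,\dots,M_{k-1}$. Thus 2-independence is pairwise independence, and the *increasing independence* of [JP] is $m$-independence for all $m$.

For $x_k\in L_p(M_k)$, let $\hat x_k$ be its copy in the reduced amalgamated free product $*_N M_k$. Free families are increasingly independent.

For sequences write $\|y\|_q=(\sum_k\|y_k\|_q^q)^{1/q}$. Given
$$0<q\le\infty,\qquad 2\le u,v\le\infty,\qquad s=\tfrac1u+\tfrac1v,\qquad \tfrac1p=s+\tfrac1q,\tag{1}$$
put
$$\|x\|_{u,q,v}=\inf\{\|\alpha\|_{L_u(A)}\|y\|_q\|\beta\|_{L_v(A)}:\ x_k=\alpha y_k\beta,\ y_k\in L_q(A)\}.$$
For $u=v$ this is the norm of $L_p(A;\ell_q^n)$, and every pair $1\le p\le q\le\infty$ occurs. Row and column norms for $1\le p\le2$ are also special cases.

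### Previous results

Building on Junge's $L_1$ inequality [J2], Junge and Parcet [JP, Theorems A and B] treat increasingly independent, top-subsymmetric **copies** $x_k=\pi_k(x)$. They compare three quantities with their free counterparts:

- the $L_p(\ell_q^n)$ norm, for $1\le p\le q\le\infty$;
- $\mathbb E\|\sum\varepsilon_kx_k\|_p$, for $1\le p\le2$;
- $\|\sum x_k\|_p$, for $1\le p\le 2$, if the copies are also symmetric.

Their Problems 1 and 2 ask whether transference, and Rosenthal inequalities with no singularity at $p=1$, hold without identical distribution.

The best related results I know are the following. This account is from memory, without a literature search.

- Junge and Xu [JX2] proved Rosenthal inequalities for general independent variables and $1<p<\infty$. Their constants blow up as $p\to1$.
- For free variables, the Rosenthal inequality has absolute constants [JPX]. A four-term formula for mixed norms is in [JP2], with a constant that is singular as $(p,q)\to(1,\infty)$; see [JP, Remarks 2.3 and 5.7].
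- The classical scalar case is due to Johnson and Schechtman [JS]. Noncommutative versions in symmetric spaces appear in [DPPS, SZ, JSZ, CR]. For general independence over a general $N$, the lower estimates I know there require spaces bounded away from $L_1$.
- Under increasing independence, the $L_1$ Rosenthal inequality *with random signs* can be extracted from the Khintchine inequality and $H_1$–BMO duality [PX], or from the Davis decomposition [JM, P]. I do not claim that special case as new.

### New results

Let $\mathcal D$ be the convex set of sequences $\sigma_k=d+d_k$ with
$$d\in L_1(N)_+,\qquad d_k\in L_1(M_k)_+,\qquad \operatorname{tr}d+\sum_k\operatorname{tr}d_k\le1 .$$
With the convention $\sigma^0=1$, define
$$K(x)=\inf\{\|z\|_q:\ x_k=\sigma_k^{1/u}z_k\sigma_k'^{\,1/v},\ \ \sigma,\sigma'\in\mathcal D,\ z_k\in L_q(M_k)\}.$$
For $(a,b)\in\{u,\infty\}\times\{v,\infty\}$ and $1/m=1/p-1/a-1/b$, put
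$$\|x\|_{(a,b)}=\inf\{\|\alpha\|_{L_a(N)}\|w\|_m\|\beta\|_{L_b(N)}:\ x_k=\alpha w_k\beta,\ w_k\in L_m(M_k)\}.$$
Let $\Sigma(x)$ be the infimum of $\sum\|x^{a,b}\|_{(a,b)}$ over all four-term decompositions $x=\sum x^{a,b}$. Neither $K$ nor $\Sigma$ depends on the relative position of the $M_k$ in $A$.

**Theorem 1.** *Let $(M_k)$ be pairwise independent and assume (1). For all $x_k\in L_p(M_k)$,*
$$\|x\|_{u,q,v}\le K(x)\le C\|x\|_{u,q,v},\qquad C=1700^{1/\min(q,1)} .$$
*If $u,v\ge4$, one can take $C=2^{1/p-1/q}$. Consequently*
$$C^{-1}\|\hat x\|_{u,q,v}\le\|x\|_{u,q,v}\le C\|\hat x\|_{u,q,v}.$$
*Moreover, $\frac14K(x)\le\Sigma(x)\le4K(x)$ when $q\ge1$.*

This removes identical distribution and top-subsymmetry from Theorem B, weakens independence to pairwise independence, and reaches exponents $p<1$. For $L_p(\ell_q^n)$ with $1\le p\le q\le2$, the constant is at most $\sqrt2$. The singularity at $(1,\infty)$ in the four-term norm formula also disappears, which improves the known result even for free variables.

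**Theorem 2.** *Let $1\le p\le2$ and $x_k\in L_p(M_k)$.*

*(a) If $(M_k)$ is 4-independent, then*
$$\tfrac1{34}\Big\|\sum\hat x_k\Big\|_p\le\Big\|\sum x_k\Big\|_p\le34\Big\|\sum\hat x_k\Big\|_p .$$

*(b) If $(M_k)$ is pairwise independent, the same comparison holds for $(\mathbb E\|\sum\varepsilon_kx_k\|_p^p)^{1/p}$.*

*(c) For each $p<2$, part (a) fails for 3-independent families, whatever the constant.*

By Kahane's inequality, this contains Theorem A. Theorems 1 and 2 answer Problem 1.

They also answer Problem 2. Its mixed-norm half is the equivalence with $\Sigma$. For the other half, the free Rosenthal inequality ([JPX], as stated in [JP, Remark 1.4]) says that for $1\le p\le2$ the quantity $\mathbb E\|\sum\varepsilon_k\hat x_k\|_p$ is equivalent, with absolute constants, to
$$R_p(x)=\inf_{x_k=a_k+b_k+c_k}\|a\|_p+\Big\|\Big(\sum E(b_kb_k^*)\Big)^{1/2}\Big\|_p+\Big\|\Big(\sum E(c_k^*c_k)\Big)^{1/2}\Big\|_p .$$
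Signs change the norm of a centred free sum by a factor of at most 2, because its subsums are conditional expectations of it. Hence $\|\sum x_k\|_p\sim R_p(x)$ for centred 4-independent variables, uniformly in $1\le p\le2$.

The last result concerns generalized singular numbers $\mu$.

**Theorem 3.** *There is an absolute constant $C$ with the following property. If $\varphi$ is a trace, $(M_k)$ is increasingly independent and $x_k\in L_1(M_k)$, then*
$$\int_0^t\mu_r\Big(\sum\hat x_k\Big)\,dr\le C\int_0^t\mu_r\Big(\sum x_k\Big)\,dr\qquad(t>0).$$
*In particular, $\|\sum\hat x_k\|_F\le C\|\sum x_k\|_F$ in every fully symmetric space $F$.*

**Credit for methods.** Truncating a dual element and controlling the error by moments is the method of Haagerup and Musat [HM]. Lemma 4 is related to Zhang's variational approach to trace convexity [Z]. Section 5 is in the spirit of the K-closedness arguments of Bourgain and Pisier.

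## 2. Standard facts

We use Haagerup's spaces $L_p$ and the functional $\operatorname{tr}$ on $L_1$; see [FK, JX1]. For an invariant subalgebra $B$, the inclusion $L_p(B)\subset L_p(A)$ is isometric. For $p\ge1$, $E_B$ extends to a positive contractive projection with the usual bimodule property, and it preserves $\operatorname{tr}$.

**(F1)** Hölder's inequality holds for all positive exponents, and $\|\cdot\|_q^{\min(q,1)}$ is subadditive.

**(F2)** If $a,b\in L_u(B)$ and $aa^*\le bb^*$, then $a=bc$ for a contraction $c\in B$. If $a,b,h\in L_u(B)_+$ and $h^2=a^2+b^2$, then $h=ac+bc'$ for contractions $c,c'\in B$.

**(F3)** Let $0<\gamma\le1\le r<\infty$. The map $h\mapsto h^\gamma$ is monotone and concave on $L_r(A)_+$. For projections $e\in A$,
$$eh^\gamma e\le(ehe)^\gamma,\qquad E_B(h^\gamma)\le(E_Bh)^\gamma .$$
These are the Löwner, Hansen and Jensen operator inequalities, applied in the crossed product and extended by spectral truncation.

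**(F4)** If $a,b\in L_r(A)_+$ and $1\le r<\infty$, then $\|a\|_r^r+\|b\|_r^r\le\|a+b\|_r^r$.

**(F5)** The crossed product $\tilde A=A\rtimes_{\sigma^\varphi}\mathbb R$ has a canonical semifinite trace. Each $E_B$ extends to a trace-preserving expectation onto $\tilde B$ by $a\lambda(t)\mapsto E_B(a)\lambda(t)$. An element $X\in L_p(A)$ has singular numbers $\mu_t(X)=t^{-1/p}\|X\|_p$ relative to $\tilde A$.

## 3. Proof of Theorem 1

The case $s=0$ is trivial, so assume $s>0$. Regard sequences as elements of the $L_p$ spaces of
$$\mathbf M=\bigoplus_k M_k\subset\mathbf A=\bigoplus_k A,$$
with $\mathbf E=\bigoplus E_k$ and $\operatorname{Tr}=\sum\operatorname{tr}$.

By polar decomposition, $\|x\|_{u,q,v}$ is the infimum of $\|y\|_q$ over factorizations
$$x_k=\rho^{1/u}y_k\rho'^{\,1/v},\qquad \rho,\rho'\in L_1(A)_+,\quad\operatorname{tr}\rho,\ \operatorname{tr}\rho'\le1.\tag{2}$$
Since $d+d_k\le d+\sum_jd_j$, (F2) and (F3) give $\|x\|_{u,q,v}\le K(x)$.

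The polar decomposition $x=w|x|$ gives
$$x=|x^*|^{p/u}\,\big(w|x|^{p/q}\big)\,|x|^{p/v},\tag{3}$$
so $K(x)\le\|x\|_p<\infty$.

### 3.1. A convex set of weights

For self-adjoint $\sigma\in L_1(\mathbf M)$ define
$$\nu(\sigma)=\inf\Big\{\operatorname{tr}d+\sum\operatorname{tr}d_k:\ \sigma_k\le d+d_k,\ d\in L_1(N)_+,\ d_k\in L_1(M_k)_+\Big\}.$$
This functional is sublinear and satisfies $0\le\nu(\sigma)\le\|\sigma\|_1$. In particular it is continuous.

Put $1/\bar u=1/2-1/u$, $1/\bar v=1/2-1/v$ and $1/t=1+1/q$. Let $\mathcal C$ be the set of pairs $(\sigma,\sigma')$ in $L_1(\mathbf M)_+$ such that
$$2\|\xi x\eta\|_t\le\operatorname{Tr}(\xi^*\xi\,\sigma^{2/u})+\operatorname{Tr}(\eta\eta^*\sigma'^{\,2/v})\tag{4}$$
for all $\xi\in L_{\bar u}(\mathbf M)$ and $\eta\in L_{\bar v}(\mathbf M)$. By (F3), $\mathcal C$ is convex and is stable under increasing either weight.

**Lemma 4.**

*(a) Suppose $x=\omega^{1/u}w\,\omega'^{\,1/v}$ with $\omega,\omega'\in L_1(\mathbf A)_+$ and $\|w\|_{L_q(\mathbf A)}\le1$. If $\sigma,\sigma'\in L_1(\mathbf M)_+$ satisfy*
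$$\mathbf E(\omega^{2/u})\le\sigma^{2/u},\qquad \mathbf E(\omega'^{\,2/v})\le\sigma'^{\,2/v},$$
*then $(\sigma,\sigma')\in\mathcal C$. In particular $(\mathbf E\omega,\mathbf E\omega')\in\mathcal C$.*

*(b) If $(\sigma,\sigma')\in\mathcal C$, then $K(x)\le\max(\nu(\sigma),\nu(\sigma'))^s$.*

*Proof.* (a) Hölder's inequality gives
$$2\|\xi x\eta\|_t\le\|\xi\omega^{1/u}\|_2^2+\|\omega'^{\,1/v}\eta\|_2^2 .$$
The first term equals $\operatorname{Tr}(\xi^*\xi\,\mathbf E(\omega^{2/u}))$, and the second is treated in the same way. This proves (4). The last assertion follows from (F3).

(b) Let $m>\max(\nu(\sigma),\nu(\sigma'))$. By increasing the weights, we may assume that they belong to $m\mathcal D$, have full support, and satisfy $\sigma\ge\epsilon|x^*|^p$ and $\sigma'\ge\epsilon|x|^p$ for some $\epsilon>0$. By (3), (F2) and (F3),
$$x=\sigma^{1/u}z\,\sigma'^{\,1/v}\quad\text{for some }z\in L_q(\mathbf M).$$

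The space $L_{\bar u}(\mathbf M)\sigma^{1/u}$ contains $\mathbf M\sigma^{1/2}$, so it is dense in $L_2(\mathbf M)$. The same holds on the right. Therefore (4) implies $\|azb\|_t\le1$ for all $a,b$ in the unit ball of $L_2(\mathbf M)$.

This forces $\|z\|_q\le1$. For $q<\infty$, take $a$ and $b$ to be the normalizations of $|z^*|^{q/2}$ and $|z|^{q/2}$. For $q=\infty$, use that $ba$ runs over the unit ball of $L_1(\mathbf M)$. Hence $K(x)\le m^s$. ∎

### 3.2. The case $u,v\ge4$

Take a factorization (2), and scale $x$ so that $\|y\|_q\le1$. Put $h=\rho^{1/2}$ and $\sigma_k=(E_kh)^2$. Since $4/u\le1$, (F3) gives $E_k(\rho^{2/u})\le\sigma_k^{2/u}$. Also
$$\sigma_k\le2(Eh)^2+2(E_kh-Eh)^2 .$$
By pairwise independence, $E,E_1-E,\dots,E_n-E$ are mutually orthogonal projections on $L_2(A)$. Thus $\nu(\sigma)\le2\|h\|_2^2\le2$.

Treat $\rho'$ in the same way. Lemma 4 then gives $K(x)\le2^s$, as required.

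### 3.3. Separation and truncation

Call $g\in\mathbf M$ *admissible* if $0\le g_k\le1$ and $\sum Eg_k\le1$. For $\omega\in L_1(\mathbf A)$ write $\langle g,\omega\rangle=\sum\operatorname{tr}(g_k\omega_k)$. Then $\langle g,\omega\rangle=\langle g,\mathbf E\omega\rangle$, and $\langle g,\sigma\rangle\le1$ for $\sigma\in\mathcal D$.

**Lemma 5.** *Let $0<K_0<K(x)$. There are admissible $g,g'$ such that every factorization $x=\omega^{1/u}w\,\omega'^{\,1/v}$ over $\mathbf A$ with $\langle g,\omega\rangle\le3$ and $\langle g',\omega'\rangle\le3$ satisfies*
$$K_0\le3^s\|w\|_q .$$

*Proof.* Scale $x$ so that $K_0=1$. The set $U=\{\nu<1\}$ is an open convex neighbourhood of $0$ in $L_1(\mathbf M)_{sa}$. By Lemma 4 and (3), $\mathcal C$ is nonempty and disjoint from $U\times U$.

The Hahn–Banach theorem gives continuous real functionals $f,f'$ such that $f(\sigma)+f'(\sigma')$ is less than $1$ on $U\times U$ and at least $1$ on $\mathcal C$. Put $m=\sup_Uf$ and $m'=\sup_Uf'$. Then $m,m'\ge0$ and $m+m'\le1$.

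Write $f=m\langle g,\cdot\rangle$, where $g\in\mathbf M_{sa}$ and $\langle g,\cdot\rangle\le\nu$. If $m=0$, then $f=0$ and we take $g=0$. The element $g$ is admissible:

- testing on negative $\sigma$ gives $g_k\ge0$;
- testing on positive $\sigma$ supported in one coordinate gives $g_k\le1$;
- testing on $\sigma_k=d\in L_1(N)_+$ gives $\sum Eg_k\le1$.

Define $g'$ from $f'$ in the same way.

Given a factorization as in the statement, put $\delta=\|w\|_q^{1/s}>0$. Then
$$x=(\delta\omega)^{1/u}\,\frac{w}{\|w\|_q}\,(\delta\omega')^{1/v}.$$
By Lemma 4(a), $(\delta\mathbf E\omega,\delta\mathbf E\omega')\in\mathcal C$. Hence $1\le3\delta(m+m')\le3\delta$. ∎

**Lemma 6.** *Let $g$ be admissible and $\lambda>0$. There is a projection $e\in A$ such that, for all $\rho\in L_1(A)_+$ and $\sigma\in\mathcal D$,*
$$\sum_k\operatorname{tr}(g_k\,e^\perp\rho e^\perp)\le\lambda\operatorname{tr}\rho,\qquad\sum_k\operatorname{tr}(g_k\,e\sigma_ke)\le\frac2\lambda .$$

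*Proof.* Let $S=\sum g_k$ and $e=1_{(\lambda,\infty)}(S)$. The first bound follows from $e^\perp Se^\perp\le\lambda$.

Pairwise independence gives
$$E_kS=g_k+\sum_{j\ne k}Eg_j\le2,$$
$$E(S^2)=\sum_kE(g_k^2)+\Big(\sum_k Eg_k\Big)^2-\sum_k(Eg_k)^2\le2 .$$
We also have $eSe\le S^2/\lambda$ and $eg_ke\le e\le S/\lambda$. So for $\sigma_k=d+d_k$,
$$\sum_k\operatorname{tr}(g_ke\sigma_ke)\le\frac1\lambda\operatorname{tr}\big(d\,E(S^2)\big)+\frac1\lambda\sum_k\operatorname{tr}(d_kE_kS)\le\frac2\lambda.\qquad∎$$

### 3.4. The general case

Assume $K(x)>0$. Fix $K_0,g,g'$ as in Lemma 5, a factorization (2), and a factorization
$$x_k=\sigma_k^{1/u}z_k\sigma_k'^{\,1/v},\qquad\sigma,\sigma'\in\mathcal D.$$
We combine these two factorizations into a third. Put $\kappa=\min(q,1)$ and $\theta=10^{-1/\kappa}$.

If $u<\infty$, apply Lemma 6 to $g$ with $\lambda=2\theta^{-u}$, and set
$$\omega_k=\lambda^{-1}e^\perp\rho e^\perp+\sigma_k+\tfrac\lambda2\,e\sigma_ke .$$
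Then $\langle g,\omega\rangle\le3$. By (F3),
$$e^\perp\rho^{2/u}e^\perp\le\lambda^{2/u}\omega_k^{2/u},\qquad\sigma_k^{2/u}\le\omega_k^{2/u},\qquad e\sigma_k^{2/u}e\le\theta^2\omega_k^{2/u}.$$
By (F2), there are $a_k,b_k,c_k\in A$ with
$$e^\perp\rho^{1/u}=\omega_k^{1/u}a_k,\qquad\sigma_k^{1/u}=\omega_k^{1/u}b_k,\qquad e\sigma_k^{1/u}=\omega_k^{1/u}c_k,$$
$$\|a_k\|\le2^{1/u}\theta^{-1},\qquad\|b_k\|\le1,\qquad\|c_k\|\le\theta .$$
If $u=\infty$, these relations hold with $e=0$, $\omega=0$, $a_k=b_k=1$ and $c_k=0$.

The same construction on the right, using $g'$ and taking adjoints, gives $e',\omega',a_k',b_k',c_k'$.

Now write
$$x_k=e^\perp x_ke'^\perp+ex_k+x_ke'-ex_ke' .$$
Insert (2) in the first term and the factorization through $z_k$ in the other three. This gives $x_k=\omega_k^{1/u}w_k\omega_k'^{\,1/v}$, where
$$w_k=a_ky_ka_k'+c_kz_kb_k'+b_kz_kc_k'-c_kz_kc_k' .$$
Since $s\kappa\le1$, Lemma 5 and (F1) yield
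$$K_0^\kappa\le3\Big(2\theta^{-2\kappa}\|y\|_q^\kappa+(2\theta^\kappa+\theta^{2\kappa})\|z\|_q^\kappa\Big)=600\,\|y\|_q^\kappa+0.63\,\|z\|_q^\kappa .$$
Take the infimum over both factorizations and let $K_0\uparrow K(x)$. Because $K(x)$ is finite,
$$K(x)^\kappa\le\frac{600}{0.37}\,\|x\|_{u,q,v}^\kappa\le1700\,\|x\|_{u,q,v}^\kappa .$$
Transference follows because $K(\hat x)=K(x)$.

### 3.5. The four-term formula

Let $q\ge1$. For $\sigma_k=d+d_k$ in $\mathcal D$, put $r_k=(\sigma_k^{2/u}-d^{2/u})^{1/2}$. If $u<\infty$, (F4) with exponent $u/2$ gives $\|r_k\|_u^u\le\operatorname{tr}d_k$. If $u=\infty$, then $r_k=0$. In either case $\|r\|_u\le1$.

By (F2), $\sigma_k^{1/u}=d^{1/u}a_k+r_kb_k$ with contractions $a_k,b_k\in M_k$. Expand both weights in $\sigma_k^{1/u}z_k\sigma_k'^{\,1/v}$ in this way. We get one term of each of the four types, and by Hölder's inequality each has norm at most $\|z\|_q$. Hence $\Sigma\le4K$.

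Conversely, $K(x)\le\|x\|_{(a,b)}$ by polar decomposition. Indeed, let $x_k=\alpha w_k\beta$ with factors of norm at most one. First absorb into $w$ any outer factor whose exponent is $\infty$. If $u<\infty$, take the left weight to be $|\alpha^*|^u$ when $a=u$, and $|w_k^*|^m$ when $a=\infty$. Choose the right weight symmetrically.

Finally, averaging four weights and using (F2) and (F3) gives
$$K\Big(\sum_{i=1}^4x^i\Big)\le4^s\sum_{i=1}^4K(x^i).$$
Hence $K\le4\Sigma$, and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

In Lemmas 7 and 8, the state may be replaced by a normal faithful trace $\tau$ that is semifinite on $N$. We call this the *tracial case*.

Put $Q_k=E_k-E$, $QZ=(Q_kZ)_k$ and $P=E+\sum Q_k$. For self-adjoint $y_k\in M_k$ with $Ey_k=0$, write
$$Y=\sum y_k,\qquad V_k=E(y_k^2),\qquad V(y)=\sum V_k,$$
$$J(y)=\max\Big(\max_k\|y_k\|,\ \|V(y)\|^{1/2}\Big).$$

Under pairwise independence, $QY=y$, $E(Y^2)=V(y)$, and $P$ is an orthogonal projection on $L_2$. For self-adjoint $Z\in A$ we also have
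$$\|Q_kZ\|\le2\|E_kZ\|,\qquad V(QZ)\le E(Z^2).\tag{5}$$
For the second inequality, take $y=QZ$ and expand $0\le E((Z-Y)^2)=E(Z^2)-V(y)$.

**Lemma 7.** *If $(M_k)$ is 4-independent and $J(y)\le1$, then $E_k(Y^2)\le2$ and $E(Y^4)\le12\,V(y)$.*

*Proof.* For $i\ne j$ we have $E_k(y_iy_j)=0$:

- If $k\in\{i,j\}$, use pairwise independence.
- If $k>i,j$, then $E_k(y_iy_j)=E(y_iy_j)=0$.
- Otherwise, first apply the expectation onto the algebra generated by $M_k$ and $M_{\min(i,j)}$.

Thus $E_k(Y^2)=y_k^2+\sum_{j\ne k}V_j\le2$.

Write $Y^2=S+T+T^*$, where $S=\sum y_k^2$ and $T=\sum_{j<k}y_jy_k$. Then
$$Y^4\le3(S^2+T^*T+TT^*).$$
As in Lemma 6, $E(S^2)\le V(y)+V(y)^2\le2V(y)$.

Expand $E(T^*T)$ and $E(TT^*)$ over pairs $j<k$ and $j'<k'$. If $k\ne k'$, the largest index occurs exactly once. The term then vanishes on applying the expectation onto the algebra generated by the other $M_i$ involved, of which there are at most three. If $k=k'$, independence of $M_k$ from $\langle M_j,M_{j'}\rangle$ gives
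$$E(y_ky_jy_{j'}y_k)=\delta_{jj'}E(y_kV_jy_k),\qquad E(y_jy_k^2y_{j'})=\delta_{jj'}E(y_jV_ky_j).$$
Since $\sum V_i\le1$, both $E(T^*T)$ and $E(TT^*)$ are at most $V(y)$. ∎

Let $A'$ be a second algebra containing the same system $N\subset M_k$, with the same state or trace on each $M_k$. Primes denote the corresponding objects for $A'$. Put $f_\lambda(r)=\max(-\lambda,\min(r,\lambda))$, so that
$$|r-f_\lambda(r)|\le r^2/(4\lambda).\tag{6}$$

**Lemma 8.** *Suppose $(M_k)$ is 4-independent in $A$ and pairwise independent in $A'$. For each self-adjoint $Z'\in A'$ there is a self-adjoint $Z\in A$ with*
$$E_kZ=E_k'Z'\ \text{ for all }k,\qquad\|Z\|\le17\|Z'\| .$$
*In the tracial case, if $Z'\in L_2$, we can also arrange $\|Z\|_2\le2\|P'Z'\|_2$.*

*Proof.* First let $J(y)\le1$ and put $R=Y-f_2(Y)$. By (6) and Lemma 7,
$$\|E_kR\|\le\tfrac14,\qquad E(R^2)\le\tfrac{12}{64}V(y).$$
By (5), we therefore have $y=Qf_2(Y)+y^{(1)}$, where $y^{(1)}=QR$ satisfies
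$$J(y^{(1)})\le\tfrac12,\qquad V(y^{(1)})\le\tfrac14V(y).$$
Moreover $\|f_2(Y)\|\le2$, and in the tracial case $\|f_2(Y)\|_2^2\le\tau(V(y))$.

Rescale, iterate, and sum the resulting geometric series. For every $y$ this gives a self-adjoint $Z_0$ with
$$QZ_0=y,\qquad\|Z_0\|\le4J(y),\qquad\|Z_0\|_2\le2\,\tau(V(y))^{1/2},\tag{7}$$
the last bound applying in the tracial case.

Apply this to $y=Q'Z'$, for which $J(y)\le2\|Z'\|$ by (5). Set $Z=Z_0-EZ_0+E'Z'$. Then $E_kZ=E_k'Z'$ and $\|Z\|\le17\|Z'\|$. In the tracial case, orthogonality gives
$$\|Z\|_2^2\le4\tau(V(y))+\|E'Z'\|_2^2\le4\|P'Z'\|_2^2.\qquad∎$$

**Proof of (a).** Let $A,A'$ be as in Lemma 8, and let $X$ and $X'$ denote $\sum x_k$ computed over $A$ and $A'$.

Applying the lemma to real and imaginary parts, we lift any $Z'\in A'$ to $Z\in A$ with $\|Z\|\le34\|Z'\|$. In the tracial case we also have $\|Z\|_2\le2\|Z'\|_2$. Since $E_kZ=E_k'Z'$ for all $k$, the pairing of $Z$ with $X$ equals that of $Z'$ with $X'$. Duality gives $\|X'\|_1\le34\|X\|_1$.

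In the tracial case, define for $a>0$
$$\|X\|_{[a]}=\inf_{X=X_1+X_2}\big(\|X_1\|_1+a\|X_2\|_2\big).$$
The dual norm is $\max(\|Z\|,a^{-1}\|Z\|_2)$. The same argument therefore gives
$$\|X'\|_{[a]}\le34\|X\|_{[a]}\qquad\text{for }x_k\in(L_1+L_2)(M_k).\tag{8}$$

Now let $A$ be general and $1<p<2$. By (F5), the relations $E_BE_C=E$ pass to crossed products, so the independence assumptions do too. Thus (8) applies in $\tilde A$ and $\tilde A'$. Again by (F5),
$$\|X\|_{[1]}=c_p\|X\|_p,\qquad c_p=\|t^{-1/p}\|_{(L_1+L_2)(0,\infty)}\in(0,\infty),$$
and the same holds for $X'$. The factor $c_p$ cancels, giving $\|X'\|_p\le34\|X\|_p$. For $p=2$ the two norms are equal by orthogonality.

Taking the free product first as $A'$ and then as $A$ proves (a).

**Proof of (b).** Replace $A$ by $L_\infty(\{\pm1\}^n)\otimes A$, and likewise for $A'$. The algebras $\bar M_k=M_k+\varepsilon_kM_k$ are pairwise independent over $N$. Redefine $Q_kZ$ as the component of $E_{\bar M_k}Z$ in $\varepsilon_kM_k$, and consider only $y_k\in\varepsilon_kM_k$. Then (5) still holds, with $E_{\bar M_k}$ in place of $E_k$.

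In Lemma 7, averaging over the signs kills $E_{\bar M_k}(y_iy_j)$ for $i\ne j$. It also kills all terms of $E(T^*T)$ and $E(TT^*)$ with $(j,k)\ne(j',k')$. The remaining terms involve at most two algebras and were computed using only pairwise independence.

So Lemma 7 and (7) hold in this setting. We obtain lifts with $QZ=Q'Z'$ satisfying the norm bounds used in (a). The pairing with $\sum\varepsilon_kx_k$ depends only on $QZ$, so the proof of (a) applies.

**Proof of (c).** Let $N=\mathbb C$ and $n=2^m$. Take the variables $x_w=\varepsilon_0w$, where $w$ runs over the Walsh functions of $\varepsilon_1,\dots,\varepsilon_m$. Any three distinct $x_w$ are independent, and $\|\sum x_w\|_p=n^{1-1/p}$.

We use Voiculescu's inequality, whose amalgamated form is in [J1]. For centred self-adjoint $y_k\in M_k$, it states that
$$\Big\|\sum\hat y_k\Big\|\le\max_k\|y_k\|+2\|V(y)\|^{1/2}.\tag{9}$$
For $\hat X=\sum\hat x_w$ it follows that
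$$\|\hat X\|_p\ge\|\hat X\|_1\ge\frac{\|\hat X\|_2^2}{\|\hat X\|}\ge\frac n{1+2\sqrt n}.$$
For $p<2$, the ratio of this to $n^{1-1/p}$ is unbounded. ∎

## 5. Proof of Theorem 3

Write $\tau=\varphi$. By density and by taking real and imaginary parts, we may assume that the $x_k$ are bounded and self-adjoint. The map $X=\sum x_k\mapsto\hat X=\sum\hat x_k$ is well defined and linear on $M_1+\dots+M_n$, since $\hat X=EX+\sum\widehat{Q_kX}$.

Fix $t>0$, assume $X\neq0$, and normalize so that $\int_0^t\mu_r(X)\,dr=t$. Truncation at height $\mu_t(X)$ gives $X=X_1+X_\infty$, with bounded self-adjoint terms satisfying $\|X_1\|_1\le t$ and $\|X_\infty\|\le1$. Since $PX=X$, we can put
$$G=X_\infty-PX_\infty=PX_1-X_1 .$$
Then $PG=0$.

**Step 1: $\|G\|_4^2\le C_1\|G\|_2$.** Consider the filtration
$$A_0=N,\qquad A_k=\langle M_1,\dots,M_k\rangle,\qquad A_{n+1}=A,$$
with expectations $F_k$. Let $b_k=(F_k-F_{k-1})X_\infty$. Let $y_k=Q_kX_\infty$ for $k\le n$, and $y_{n+1}=0$.

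We have $F_0G=0$. By increasing independence, the martingale differences of $G$ are $\delta_k=b_k-y_k$, and $\|\delta_k\|\le4$. Moreover,
$$F_k\sum_{j>k}b_j^2\le F_k(X_\infty^2)\le1,\qquad F_k\sum_{j>k}y_j^2=\sum_{j>k}E(y_j^2)\le1,$$
where the last bound is (5). Hence $F_k\sum_{j>k}\delta_j^2\le4$, and
$$\Big\|\sum\delta_k^2\Big\|_2^2=\sum_k\tau(\delta_k^4)+2\sum_k\tau\Big(\delta_k^2\,F_k\sum_{j>k}\delta_j^2\Big)\le24\|G\|_2^2 .$$
The Burkholder–Gundy inequality of [PX] gives $\|G\|_4^2\le c\,\|\sum\delta_k^2\|_2$ for self-adjoint martingales, with $c$ absolute. This proves Step 1.

**Step 2: $\|G\|_2^2\le C_2t$.** Let $\lambda=2C_1$ and $R=G-f_\lambda(G)$. By (6) and Step 1, $\|R\|_2\le\|G\|_2/8$. Also $Pf_\lambda(G)=-PR$.

Lemma 8, with $A'=A$ and $Z'=f_\lambda(G)$, gives a self-adjoint $Z$ such that
$$PZ=Pf_\lambda(G),\qquad\|Z\|\le17\lambda,\qquad\|Z\|_2\le2\|R\|_2 .$$
Put $H=f_\lambda(G)-Z$. Then $PH=0$, $\|H\|\le18\lambda$, and $\|G-H\|_2\le3\|R\|_2\le\frac12\|G\|_2$. Consequently
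$$\tfrac12\|G\|_2^2\le\tau(GH)=\tau\big((PX_1-X_1)H\big)=-\tau(X_1H)\le18\lambda t .$$

**Step 3: conclusion.** Since $PX_1=X_1+G$, Step 2 gives $\|PX_1\|_{[\sqrt t]}\le(1+\sqrt{C_2})\,t$. By the Cauchy–Schwarz inequality and (8),
$$\int_0^t\mu_r\big(\widehat{PX_1}\big)\,dr\le\big\|\widehat{PX_1}\big\|_{[\sqrt t]}\le34\big(1+\sqrt{C_2}\big)\,t .$$
By (5) and (9), $\|\widehat{PX_\infty}\|\le1+2+2=5$. Since $\hat X=\widehat{PX_1}+\widehat{PX_\infty}$, the theorem follows. ∎

**Scope.** The reverse of Theorem 3 is false: a sum of $n$ independent signs has supremum norm $n$, while its free version has norm at most $1+2\sqrt n$. Theorem 1 covers the whole range of Theorem B, but not the exponents with $1/p-1/q>1$, which occur only for $p<1$. I make no claim that the numerical constants are optimal.
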